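\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Spin Ice Has Less Residual Entropy than Hexagonal Ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spin ice on the pyrochlore lattice is often presented as a magnetic copy of ordinary hexagonal ice, with the same zero point entropy. Onsager showed that its entropy cannot exceed that of hexagonal ice, but whether the two are equal has remained open. I prove that they differ in the thermodynamic limit. More generally, twin planes inserted periodically in spin ice raise the entropy by at least a fixed amount per unit area. The proof traces the difference to the $[111]$ magnetization plateau, which distinguishes the crystal from its twin and is exactly soluble. No numerical input is used.

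\medskip\noindent
{\it Keywords:} Spin ice; Residual entropy; Cubic and hexagonal ice; Magnetization plateau
\end{abstract}

\section{Introduction}

Spin ice owes its name to an entropy. Shastry's review \cite{shastry} is built around the identification of $\mathrm{Dy_2Ti_2O_7}$ as the magnetic counterpart of ordinary ice $I_h$, with Pauling's estimate serving for both. The centres of the pyrochlore tetrahedra, however, form the diamond lattice, which is the oxygen lattice of \emph{cubic} ice. One may therefore ask whether the identification of the entropies is exact. I show here that it is not.

Both lattices are stacks of one puckered honeycomb layer. In a general stacking, each layer is either a translate or the mirror image of the one below. In the second case the plane between them is a \emph{twin plane}. The diamond lattice has no twin planes, while in $I_h$ every interlayer plane is one. Let $s$ be the logarithm of the number of two-in, two-out arrow configurations, per site, in the thermodynamic limit. Write $s_c$ for spin ice (per tetrahedron) and $s_h$ for $I_h$.

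\begin{theorem}\label{main}
There is an $\varepsilon>0$ such that every periodic stacking in which a fraction $f$ of the interlayer planes are twin planes satisfies
\[
s\ \ge\ s_c+\varepsilon f .
\]
In particular $s_c<s_h$, and spin ice is the only periodic stacking of least entropy.
\end{theorem}

The difference is expected to be about $10^{-6}$, and I do not try to compute it. Instead I show that a twin plane raises the entropy unless the two faces of a crack in spin ice respond identically to every applied field. Strong fields can push the region next to the crack toward the kagome ice plateau, where the free energy is known. There the two faces have different anisotropies, so their responses cannot agree.

\section{Basic Phenomenon and History}

Pauling's estimate $s\simeq\log\frac32$ \cite{pauling} accounted for the calorimetry of Giauque and Stout \cite{gs}. Anderson \cite{pwa} carried the counting problem over to the pyrochlore lattice, and Ramirez \emph{et al.} \cite{art} measured the entropy of $\mathrm{Dy_2Ti_2O_7}$. Onsager proved that $\log\frac32\le s_c\le s_h$ \cite{od,nagle}. Nagle's series \cite{nagle} did not separate the two lattices. Neither did Kolafa's simulations \cite{kolafa}, which gave $e^{s_c}=1.5074660(36)$ and $e^{s_h}=1.5074674(38)$. Xu, Lin and Zhang \cite{xlz} read their tensor network results as evidence for equality.

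The closest earlier work is very recent. Chen and Ran \cite{cr} proved $s\le s_h$ for every periodic stacking. Li, Lin and Wang \cite{llw} proved $s\ge s_c$. They also characterized equality at finite cross-section by a symmetry of the leading eigenvector, and found strict inequality for $n\times n$ layers with $n=3,4,5$. They describe work of Matsumoto, whose simulations of a twin boundary and long series both suggest $s_c<s_h$. Both papers leave the thermodynamic limit undecided. Section~\ref{crack} starts from the same twin plane and eigenvector ideas, and turns them into a local criterion that survives this limit.

I now fix the model. Use linear coordinates in which the triangular lattice is $\Z^2$, and put
\[
d_1=(-\tfrac13,-\tfrac13),\qquad d_2=d_1+(1,0),\qquad d_3=d_1+(0,1).
\]
Layer $t$ of the diamond lattice has $A$ sites at $\Z^2+td_1$ and $B$ sites at $\Z^2+(t+1)d_1$. A bond of type $i=1,2,3$ runs from the $A$ site $x$ to the $B$ site $x+d_i$. A vertical bond, of type $0$, runs from each $B$ site to the $A$ site above it. Set $\sigma=1$ when the arrow follows these directions and $\sigma=-1$ otherwise. The ice rule at every site is then
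\begin{equation}\label{ice}
\sigma_0=\sigma_1+\sigma_2+\sigma_3 .
\end{equation}
A \emph{cell} is a type 1 bond with its two sites. In a finite piece of any stacking, the dangling bonds are called \emph{legs} and are summed freely. A field $h_e$ on bond $e$ gives the weight $e^{h_e\sigma_e}$, and $Z$ denotes the weighted number of ice states.

\section{Cutting Bonds}

Cutting a bond into two independent legs can only increase $Z$. The following converse is a form of the inequalities for stable polynomials due to Gurvits, Anari and Oveis Gharan, and Straszak and Vishnoi \cite{ao,sv}.

\begin{lemma}\label{glue}
Cut a set $\mathcal C$ of bonds, sharing each field equally between the two halves, and let $z>0$. Give each new leg a factor $z$ when $\sigma=-1$, and give the two halves of $e$ extra fields $y_e$ and $-y_e$. Then
\[
Z\ge(1+z^2)^{-|\mathcal C|}\inf_y Z_{\rm cut}(y).
\]
\end{lemma}

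\begin{proof}
Attach a variable to each leg that points into its site. The resulting generating polynomial is \emph{stable}: it has no zeros when all variables lie in the upper half plane. For one site it is the elementary symmetric polynomial $e_2$, which is stable. Fields rescale the variables. Joining two legs $x,x'$ amounts to setting $x=x'$ and differentiating at $0$. These operations, and substitution of real values, preserve stability or give zero \cite{wagner}.

Now cut one bond, and let $Z_{\sigma\sigma'}$ be the weight with prescribed values on its halves. The polynomial $Z_{+-}+Z_{--}x+Z_{++}x'+Z_{-+}xx'$ is stable, so $Z_{+-}Z_{-+}\le Z_{++}Z_{--}$. Hence
\[
\inf_yZ_{\rm cut}=Z_{++}+z^2Z_{--}+2z\sqrt{Z_{+-}Z_{-+}}
\le\bigl(\sqrt{Z_{++}}+z\sqrt{Z_{--}}\bigr)^2\le(1+z^2)Z .
\]
Repeat this for each bond of $\mathcal C$.
\end{proof}

A \emph{flow} is a solution $m$ of (\ref{ice}) with real values in $[-1,1]$. By integrality of network flows, every flow on a piece $\Delta$ is the mean of some probability distribution on ice states. Let $\mathcal S_\Delta(m)\ge0$ be the largest entropy of such a distribution. It is concave in $m$. Lemma~\ref{glue} with $z=1$ and the Gibbs variational inequality give, for every flow,
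\begin{equation}\label{flow}
\log Z\ \ge\ \sum_{\text{pieces }\Delta}\mathcal S_\Delta(m)+\sum_eh_em_e-|\mathcal C|\log2 ,
\end{equation}
because the terms in $y$ cancel. At zero field $\mathcal S_\Delta(0)=\log Z_\Delta$ by arrow reversal. Thus the limit $s$, which exists for free boxes by subadditivity, is unchanged by periodic boundary conditions.

A uniform flow $m^B$ on the diamond lattice is labelled by its flux $B=(j,b)$, where $j=\sum_{i=1}^3m_id_i$ and $b=m_0$. The possible fluxes fill an octahedron $\Oc$. A uniform field $h=(p,w)$ puts $p\cdot d_i$ on bonds of type $i$ and $w$ on vertical bonds. Let $2s_c+\Phi(h)$ be the limit of $\log Z$ per cell in free boxes. Let $2s_c-L(B)$ be the largest entropy per cell of a translation invariant measure with flux $B$. The variational principle \cite{ruelle,friedland} gives
\[
\Phi(h)=\max_{B\in\Oc}\,[h\cdot B-L(B)].
\]
The functions $\Phi$ and $L$ are even, convex, nonnegative, and zero at the origin. The function $L$ is continuous, being convex and lower semicontinuous on a polytope. Restricting an optimal measure to a box of $|\Delta|$ cells gives
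\begin{equation}\label{block}
\mathcal S_\Delta(m^B)\ge|\Delta|\,(2s_c-L(B)).
\end{equation}

Finally, for $|b|\le1$ define
\[
H(b,p)=\inf_w[\Phi(p,w)-bw]=\max_j[p\cdot j-L(j,b)],\qquad F(b,p)=H(-b,p)=H(b,-p).
\]
Here $F$ is the same function for the twin crystal. Both are continuous, concave in $b$, convex in $p$, and Lipschitz in $p$ with a uniform constant $C_0$.

\section{Twin Planes and Cracks}\label{crack}

Take layers of $n\times n$ cells with periodic boundary conditions. Let $M$ be the transfer matrix from the lower legs of a layer to its upper legs. The mirror layer has matrix $M^T$. Since free ends are invariant under arrow reversal, I restrict $M$ to invariant vectors.

I use Nagle's expansion \cite{nagle}. In terms of outward arrows $o_i=\pm1$, the indicator of the ice rule is
\[
\tfrac38\Bigl(1-\tfrac13\sum_{i<j}o_io_j+o_1o_2o_3o_4\Bigr).
\]
Take the orthonormal basis $(-1)^{|S|/2}2^{-n^2/2}\prod_{x\in S}\sigma_x$, where $S$ runs over even sets of legs. Summing over the arrows inside the layer gives
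\[
M(S,S')=\sum_{Y}\omega(X),\qquad X=(S,Y,S'),\qquad\omega(X)=(9/4)^{n^2}3^{-n_2(X)} .
\]
Here $Y$ is a set of in-layer bonds such that $X$ has even degree at every site, and $n_2$ counts sites of degree two. The expansion produces the sign $(-1)^{(|S'|-|S|)/2}$, which the basis absorbs.

All these entries are positive. So $M$ has a simple leading eigenvalue $\lambda$, with translation invariant positive eigenvectors $\psi_L,\psi_R$. Normalize them so that $\pi=\psi_L\psi_R$ is a probability distribution on the sets $S$. Note that $\log\lambda/2n^2\to s_c$.

A \emph{crack} is made by cutting a finite set $D$ of vertical bonds in one plane. Let $W_n(\sigma,\sigma')$ be the number of ice states with values $\sigma$ on its lower face and $\sigma'$ on its upper face, divided by the number without the crack. Take the limit of infinitely many layers on both sides. Then $W_n$ is the partial trace, over the bonds outside $D$, of the product of the two eigenvectors. Consider the statement
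\begin{equation}\tag{S}
W_n(\sigma,\sigma')-W_n(\sigma',\sigma)\to0\quad\text{as }n\to\infty,\text{ for all }D,\sigma,\sigma' .
\end{equation}

\begin{proposition}\label{asym}
Statement {\rm(S)} is false.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{asym}]
For $S_0,S_1\subset D$ of equal parity put
\[
\widehat W_n(S_0,S_1)=\sum_{U\cap D=\emptyset}\psi_L(S_0\cup U)\,\psi_R(S_1\cup U).
\]
Up to the symmetric sign $(-1)^{(|S_0|-|S_1|)/2}$, this is $W_n$ in a real orthonormal basis. So there are $D,S_0,S_1$ for which $\alpha_n=\widehat W_n(S_0,S_1)-\widehat W_n(S_1,S_0)$ has $\alpha=\limsup|\alpha_n|>0$.

The distribution $P(X)=\psi_L(S)\omega(X)\psi_R(S')/\lambda$ on one layer has both marginals equal to $\pi$. On $N$ layers of the given stacking we can therefore form the Markov measure
\[
\mathbb P=\prod_{\rm layers}P(X)\Big/\prod_{\text{inner planes}}\pi(S),
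\]
using the reflected $P$ on mirror layers. Compare it with the weight
\[
\Theta=\sqrt{\pi(S_{\rm bottom})\pi(S_{\rm top})}\prod_{\rm layers}\omega(X).
\]
Every plane has law $\pi$, so $\langle\log(\Theta/\mathbb P)\rangle_{\mathbb P}=N\log\lambda$. By Perron--Frobenius, $\sum\Theta$ has the same growth rate in $N$ as the number of ice states.

At half of the twin planes, the two adjacent layers $X_1,X_2$ face the plane with their $A$ sites. Each of them has law $P$ and they share the set $S$. Different planes of this kind involve different layers.

Fix a finite set $\gamma$ of in-layer bonds whose sites of odd degree are those carrying the legs $S_0\triangle S_1$. Toggling these legs and $\gamma$ multiplies $\omega(X)$ by a local factor $r(X)$, bounded by a constant $C$ independent of $n$. Put
\[
g=1_{\{S\cap D=S_0\}}\,r(X_2)-1_{\{S\cap D=S_1\}}\,r(X_1).
\]
Since $M\psi_R=\lambda\psi_R$, we have $\langle g\rangle_{\mathbb P}=\alpha_n$. Toggling in both layers is an involution that multiplies $\Theta$ by $r(X_1)r(X_2)$ and inverts each $r(X_i)$. Hence $g\Theta$ sums to zero on each of its orbits.

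On each such plane choose at least $cn^2$ well separated translates of $g$, with $c>0$ fixed. Call all of them $g_1,\dots,g_m$, so that $m\ge cn^2(fN/2-O(1))$. Condition the normalized weight $\Theta$ on an orbit of the group generated by the corresponding involutions. The $g_i$ are then independent, centred and bounded by $C$. The inequalities of Jensen and Hoeffding give
\[
N\log\lambda+\eta m\alpha_n\ \le\ \log\sum\Theta\,e^{\eta\sum g_i}\ \le\ \log\sum\Theta+\tfrac12m\eta^2C^2 .
\]
Take $\eta=\alpha_n/C^2$ and divide by $2n^2N$. Let $N\to\infty$, and then $n\to\infty$ along a suitable subsequence. This gives the theorem with $\varepsilon=c\alpha^2/8C^2$.
\end{proof}

The rest of the paper proves Proposition~\ref{asym}.

\section{The Crack on a Large Scale}

For a function $\mu$ on $\T^2=\R^2/\Z^2$, define
\[
E_H(\mu)=\inf\int\Phi(\nabla_xu,\partial_tu),\qquad E_F(\mu)=\inf\int\Phi(\nabla_xu,-\partial_tu).
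\]
The infima run over all depths $T$ and all $u\in H^1(\T^2\times(-T,0))$ that equal $\mu$ at the top and are constant at the bottom. Everything said below about $E_H$ holds for $E_F$, with $F$ in place of $H$.

The functional $E_H$ is nonnegative, convex and even. It is invariant under translations and under addition of constants. Since $\Phi(p,w)\le|w|+C|p|$, linear interpolation across a thin slab gives $|E_H(\mu)-E_H(\mu')|\le\|\mu-\mu'\|_1$. So $E_H$ extends to $L^1$. Taking the maximum and minimum of two competitors gives \emph{submodularity}:
\[
E_H(\mu\vee\mu')+E_H(\mu\wedge\mu')\le E_H(\mu)+E_H(\mu').
\]

\begin{lemma}\label{dual}
For smooth $\mu$, the quantity $\int_{t=0}b\mu-\int L(B)$ can be made at least $E_H(\mu)-\epsilon$, for any $\epsilon>0$. Here $B=(j,b)$ is a smooth divergence-free field on $\T^2\times(-\infty,0]$ that takes values in the interior of $\Oc$ and vanishes at large depth.
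\end{lemma}

\begin{proof}
Let $e_T$ be the infimum at depth $T$ with no condition at the bottom. I first show that $\sup_Te_T\ge E_H(\mu)$. Take a near-minimizer $u$ for $e_T$. By truncation we may assume $|u|\le\|\mu\|_\infty$. The symmetry group of the diamond lattice acts irreducibly on fluxes. So the invariant convex set $\partial\Phi(0)$ is either $\{0\}$ or a neighbourhood of $0$.

In the first case $\Phi(h)=o(|h|)$. Put $\theta(t)=e^{-\gamma(t+T)}$ with $\gamma>0$. The function $v=(1-\theta)u$ vanishes at the bottom, and convexity gives $\Phi(\nabla v)\le\Phi(\nabla u)+\theta\,\Phi(0,\gamma u)$. The last term integrates to $o(\gamma)/\gamma$. Let $T\to\infty$ and then $\gamma\to0$.

In the second case $\Phi(h)\ge c|h|$. At some level, $u$ is then within $O(1/T)$ of a constant in $L^1$, and it can be joined to that constant at cost $O(1/T)$.

By Fenchel duality, $e_T$ is the maximum of $\int[B\cdot\nabla\mu-L(B)]$ over $\Oc$-valued fields orthogonal to the gradients of all functions vanishing at the top. Such a field, extended by zero below, is divergence-free. Mollify it using only lower values of $t$, and multiply it by a number slightly below one. By convexity this does not increase $\int L(B)$. Finally, $\int B\cdot\nabla\mu=\int_{t=0}b\mu$.
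\end{proof}

The next step is a large deviation estimate, in the spirit of \cite{ckp,csw}. Inequality (\ref{flow}) does the work of a patching theorem.

\begin{lemma}\label{equal}
If {\rm(S)} holds, then $E_H=E_F$.
\end{lemma}

\begin{proof}
Fix a smooth $\mu$, a smooth competitor $u$ for $E_H(\mu)$ with bottom value $c$, and a large depth $T$. Let $D$ be a square of side $k\xi$. Let $\chi$ be a smooth cutoff on $[0,k]^2$ that vanishes near the edge, equals one outside a rim of width $\sqrt k$, and has $|\nabla\chi|=O(k^{-1/2})$. Apply the field
\[
h_x=\xi\,\chi(x/\xi)\,(\mu(x/\xi)-c)
\]
to the lower face, and put $\Xi=\sum_{\sigma,\sigma'}W_n(\sigma,\sigma')e^{h\cdot\sigma}$. Let $\Omega$ consist of the cells within depth $T\xi$ below $D$, and divide it into blocks of side $\ell$. Limits are taken in the order $n,\xi,\ell,k\to\infty$. I claim that
\begin{equation}\label{ld}
E_H(\mu)-o(1)\ \le\ \frac{\log\Xi}{k^2\xi^3}\ \le\ \int\Phi(\nabla u)+o(1).
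\end{equation}

\emph{Upper bound.} Cut out $\Omega$ in the numerator and the denominator of $\Xi$. By (\ref{flow}) with $m=0$,
\[
\Xi\le2^{|\partial\Omega|}Z_\Omega(h)/Z_\Omega(0).
\]
Let $U=\xi\chi\cdot(u-c)$, with arguments divided by $\xi$. Summation by parts and the ice rule replace $h\cdot\sigma$ by $\sum_e\sigma_e[U(\text{head of }e)-U(\text{tail of }e)]$. On each block this field is uniform up to $O(\ell/\xi)$. Cutting the blocks apart gives the bound, since the rim has relative area $O(k^{-1/2})$.

\emph{Lower bound.} Take $B$ from Lemma~\ref{dual} and put
\[
\widetilde B=\Bigl(\chi j,\ \chi b-\int_{-\infty}^tj\cdot\nabla\chi\,dt'\Bigr).
\]
This field is divergence-free and equals $B$ away from the rim. For large $k$ it takes values in a compact subset of the interior of $\Oc$.

Represent cells by parallelepipeds spanned by $(1,0,0)$, $(0,1,0)$ and $(d_1,1)$. Each bond of type $2$, $3$ or $0$ crosses one face. Assign to it the flux of $\widetilde B(\cdot/\xi)$ through that face, and fix the type 1 bonds by (\ref{ice}). This defines a flow $m$ on $\Omega$, which we extend by zero outside.

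On each block, $m$ is within $O(\ell/\xi)$ of a uniform flow $m^{B_0}$. For any $\eta>0$ and large $\xi$ we can thus write $m=(1-\eta)m^{B_0}+\eta m'$, with $m'$ a flow. By concavity and (\ref{block}), the block has $\mathcal S(m)\ge(1-\eta)\ell^3(2s_c-L(B_0))$. Apply (\ref{flow}) to the blocks and the exterior in the numerator of $\Xi$, and cut the same bonds in the denominator. The exterior cancels. Since $\int b\,dx=0$, the constant $c$ drops out. Lemma~\ref{dual} now gives the lower bound in (\ref{ld}).

If the same field is applied to the upper face, the same argument gives the lower bound $E_F(\mu)-o(1)$. By (S), the two values of $\Xi$ agree as $n\to\infty$. Hence $E_F(\mu)\le\int\Phi(\nabla u)$, and so $E_F\le E_H$. Exchanging the faces gives equality.
\end{proof}

\section{The Plateau}

At $b=1$ all vertical arrows point up. The bonds with $\sigma=-1$ then form a dimer covering of each honeycomb layer, with activities $a_i=e^{-2p\cdot d_i}$. This is kagome ice \cite{uoh,ms}. Its free energy is known \cite{ckp,kos}:
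\[
H(1,p)=R(p)-2s_c,\qquad R(p)=\int\log|\kappa(k)|\,dk,\qquad\kappa=a_1+a_2e^{ik_1}+a_3e^{ik_2},
\]
where $dk$ is normalized measure. Jensen's formula gives $R\ge\max_i\log a_i\ge0$.

Suppose the $a_i$ are the sides of a triangle with opposite angles $\vartheta_i$. Jensen's formula also gives $\partial R/\partial\log a_i=\vartheta_i/\pi$. By the law of cosines, the second derivative of $R$ along $\delta\log a_i=x_i$ is
\[
\pi^{-1}\bigl[\cot\vartheta_3\,(x_1-x_2)^2+\cot\vartheta_1\,(x_2-x_3)^2+\cot\vartheta_2\,(x_3-x_1)^2\bigr].
\]
Put $n_0=(0,1)$ and $n_1=(2,1)$. At $p=\tau n_0$ we have $a_1=a_2$, and the triangle exists whenever $e^{-2\tau}<2$. There
\begin{equation}\label{hess}
\sin\frac{\vartheta_3}2=\frac{e^{-2\tau}}2,\qquad
\partial_{n_0}^2R=\frac8\pi\tan\frac{\vartheta_3}2,\qquad
\partial_{n_1}^2R=\frac8\pi\cot\frac{\vartheta_3}2 .
\end{equation}
Fix $p_0=n_0/10$, and recall that $F(1,p)=H(1,-p)$. At $(b,p)=(1,p_0)$, equation (\ref{hess}) gives
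\begin{equation}\label{aniso}
0<\partial_{n_0}^2H<\partial_{n_0}^2F,\qquad0<\partial_{n_1}^2F<\partial_{n_1}^2H .
\end{equation}
This is the anisotropy that distinguishes the twins.

I also need the fact that a finite field never quite reaches the plateau. This agrees with the picture of string defects in \cite{ms}.

\begin{lemma}\label{steep}
If the $a_i$ are the sides of a triangle, then $[H(1-\rho,p)-H(1,p)]/\rho\to\infty$ as $\rho\downarrow0$.
\end{lemma}

\begin{proof}
Otherwise, by concavity, $2s_c+\Phi(p,w)=w+R(p)$ for some large $w$. I show that the left side is always larger.

Let $Y_n(\zeta)$ be the partition function of one periodic layer, with a factor $\zeta$ for each leg having $\sigma=-1$. Cut all vertical bonds and apply Lemma~\ref{glue} with $z=\zeta e^w$. All legs of a layer have the same mean, by translation invariance and flux conservation. So the fields $y$ cancel in Jensen's inequality, and
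\[
2s_c+\Phi(p,w)\ge w+\liminf_n n^{-2}\log Y_n(\zeta)-\zeta^2e^{2w}.
\]

The sum $Y_n$ counts sets of in-layer bonds with all degrees $1$ or $2$. Bonds have weights $a_i$, and each site of degree $2$ has weight $\zeta$. Take a monomer--dimer configuration with monomer weight $a_1\zeta$, and add the type 1 bond at each monomer. The result is a set of this kind. The map preserves weights and can be inverted, except that an isolated type 1 bond may come from either one dimer or two monomers. Hence the monomer--dimer sum $Z_{\rm md}$ is at most $(1+a_1\zeta^2)^{n^2}Y_n$.

Let $\mathsf K$ be the weighted adjacency matrix from $A$ to $B$ sites, whose Fourier symbol is $\kappa$. Choose a continuous $g(k)>0$ with $\int g<1$, and let $\mathsf C$ have symbol $g\,e^{i\arg\kappa}$. For large $n$, the entries of $\mathsf C$ are inner products of vectors of norm at most one. By Gram's inequality, all its minors have modulus at most one. Expansion in minors therefore gives
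\[
Z_{\rm md}\ge|\det(\mathsf K+a_1^2\zeta^2\mathsf C)|=\prod_k\bigl(|\kappa|+a_1^2\zeta^2g\bigr).
\]
Altogether,
\[
2s_c+\Phi(p,w)-w-R(p)\ \ge\ \int\log\Bigl(1+\frac{a_1^2\zeta^2g}{|\kappa|}\Bigr)dk-\zeta^2(a_1+e^{2w}).
\]
The triangle condition means that $\kappa$ has a zero, so $\int g/|\kappa|$ can be made arbitrarily large. The right side is then positive for small $\zeta$.
\end{proof}

Put $\Psi(b,\tau)=(H+F)(b,\tau n_0)$. Lemma~\ref{steep} applies to $H$ when $\tau\ge0$ and to $F$ when $\tau\le0$. Both functions are concave in $b$. So for every real $\tau$,
\begin{equation}\label{inf}
[\Psi(1-\rho,\tau)-\Psi(1,\tau)]/\rho\to\infty\qquad(\rho\downarrow0).
\end{equation}

\section{Flux and Field on the Crack}

From now on assume (S), and write $E=E_H=E_F$. A subgradient $b\in\partial E(\mu)$ is a function on $\T^2$ with $|b|\le1$. It represents the flux that responds to the potential $\mu$. Throughout, $K$ stands for either $H$ or $F$.

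Since $\Phi$ is not known to be smooth, two preliminaries are needed. First, call $\mu$ \emph{regular} if it is Lipschitz and has a unique subgradient. By Mazur's theorem \cite{phelps}, if $\mu$ is Lipschitz then $\mu+\psi$ is regular for a dense set of $\psi\in C^1$. Moreover, $\partial E(\mu)$ is the weak$^*$ closed convex hull of the limits of subgradients at such points as $\psi\to0$. Indeed, regular points close to $\mu+\delta g$, with $\delta\downarrow0$, recover the directional derivative along any smooth $g$.

Second, write $\mu'\prec\mu$ if $E(\mu)=E(\mu')+\|\mu-\mu'\|_1$. This relation is transitive and closed. The subgradient inequality shows that
\begin{equation}\label{prec}
\mu'\prec\mu,\ \ b\in\partial E(\mu)\quad\Longrightarrow\quad b\in\partial E(\mu'),\ \ b\,(\mu-\mu')=|\mu-\mu'|\ \text{ a.e.}
\end{equation}
So for Lipschitz functions, both values and gradients agree almost everywhere on $\{|b|<1\}$.

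\begin{lemma}\label{hj}
Let $\mu$ be Lipschitz with constant $\Lambda$, and let $b\in\partial E(\mu)$.
\begin{enumerate}
\item[(i)] $\int b=0$ and $\int b\,\nabla\mu=0$.
\item[(ii)] $\int K(b,\nabla\mu)\ge0$.
\item[(iii)] For each $K$ there is a $\Lambda$-Lipschitz $\mu'\prec\mu$ with $\int K(b,\nabla\mu')=0$.
\item[(iv)] There is a $\Lambda$-Lipschitz $\mu^*\prec\mu$ with $\int K(b^*,\nabla\mu^*)=0$ for both $K$ and all $b^*\in\partial E(\mu^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from invariance under constants and translations. For (ii) and (iii) it suffices to treat $K=H$.

(ii) First let $\mu$ be regular, and let $w(x)$ be smooth. Using $u=\mu+tw$ on a slab of depth $\delta$ gives
\[
E(\mu)\le\delta\int\Phi(\nabla\mu,w)+E(\mu-\delta w)+o(\delta).
\]
Thus $\int[\Phi(\nabla\mu,w)-bw]\ge0$, and the infimum over $w$ gives (ii). Since $H$ is concave in $b$, the inequality passes to weak limits and convex combinations. This covers all subgradients at all Lipschitz $\mu$.

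(iii) There is a competitor $u$ with energy at most $E(\mu)+\delta^2$ that is $\Lambda$-Lipschitz in $x$ and bounded by $\|\mu\|_\infty$. To obtain it, fix a good depth and bottom value, and add $\eta|\nabla u|^2$ to the integrand, with $\eta$ small. The minimizer is unique. Exchanging maxima and minima with $u(x+a,t)-\Lambda|a|$ shows that it lies above that function.

Write $u_t=u(\cdot,t)$. For $-\delta\le t<0$,
\begin{equation}\label{slab}
\int_t^0\!\!\int\Phi(\nabla u)+E(u_t)\le E(\mu)+\delta^2 .
\end{equation}
Take $t=-\delta$ and use $E(u_t)\ge E(\mu)-\int b(\mu-u_t)$. This gives
\[
\int_{-\delta}^0\!\int[\Phi(\nabla u)-b\,\partial_tu]\le\delta^2 ,
\]
so some level $t\in(-\delta,0)$ has $\int H(b,\nabla u_t)\le\delta$. Let $\mu'$ be a uniform limit of these $u_t$ as $\delta\to0$. Convexity in $p$ gives $\int H(b,\nabla\mu')\le0$. Since $\Phi(p,w)\ge|w|-2s_c$, inequality (\ref{slab}) gives $\mu'\prec\mu$. Equality now follows from (ii).

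(iv) Minimize $E$ over the compact set of $\Lambda$-Lipschitz $\mu'\prec\mu$. At a minimizer, (iii) can only return the same function.
\end{proof}

The identities in (iv) hold for $H$ and $F$ at once, which is a strong constraint. To localize it I add fine stripes to $\mu$, as in the theory of compensated compactness \cite{tartar}.

Let $\A\subset[-1,1]\times\R^2$ be the smallest closed set that contains $\{\pm1\}\times\R^2$ and every value of $(b,\nabla\mu)$ at a Lebesgue point, for every regular $\mu$. Put $\A_p=\{b:(b,p)\in\A\}$.

\begin{lemma}\label{step}
For $(b_0,p)\in\A$ and $q\ne0$, there are probability measures $\nu_\pm$ on $\A_{p\pm q}$, each with mean $b_0$, such that for both $K$
\begin{equation}\label{mean}
0\ \le\ \frac12\sum_\pm\int K(b,p\pm q)\,d\nu_\pm(b)-K(b_0,p)\ \le\ C_0|q|\sum_\pm\nu_\pm(\{-1,1\}).
\end{equation}
\end{lemma}

\begin{proof}
The statement passes to limits, and point masses suffice when $|b_0|=1$. So let $(b_0,p)$, with $|b_0|<1$, be the value of $(b,\nabla\mu)$ at a Lebesgue point $x_0$ of a regular $\mu$. Let $Q$ be a small square centred at $x_0$. The set $Q\cap\{|b|=1\}$ has area $o(|Q|)$ as $Q$ shrinks.

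Replace $\mu$ by $\mu^*+|Q|^2(\mu-\mu^*)$. Since $E$ is affine between $\mu^*$ and $\mu$, the new function is regular, with the same subgradient. By (\ref{prec}) and (iv),
\begin{equation}\label{base}
\int K(b,\nabla\mu)=o(|Q|),\qquad\int_Q\bigl(|b-b_0|+|\nabla\mu-p|\bigr)=o(|Q|).
\end{equation}

\emph{Adding stripes.} Put $\mu_k=\mu+\varphi_k$, where
\[
\varphi_k(x)=\min\{k^{-1}\operatorname{dist}(kq\cdot x,\Z),\ \operatorname{dist}(x,Q^c)\}\ge0 .
\]
Asymptotically, $\nabla\varphi_k$ equals $q$ on half of $Q$ and $-q$ on the other half. Choose regular $\mu_{k,i}$ with $\|\mu_{k,i}-\mu_k\|_{C^1}\to0$ as $i\to\infty$, whose subgradients $b_{k,i}$ converge weakly to some $b_k\in\partial E(\mu_k)$. Since $\mu$ is regular, $b_k\rightharpoonup b$.

Consider the distribution of $(b_{k,i},\nabla\mu_{k,i})$ over $Q$. Along subsequences let $i\to\infty$, then $k\to\infty$, and then let $Q$ shrink. The limit is supported in $\A$ and has the form $\frac12\sum_\pm\nu_\pm\otimes\delta_{p\pm q}$. We have $\int_Qb_k\to\int_Qb$, and (i) gives $\int b_k\nabla\varphi_k\to0$. So both $\nu_+$ and $\nu_-$ have mean $b_0$.

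\emph{The first inequality.} By concavity, the upper limit of $\int_{Q^c}K(b_{k,i},\nabla\mu_{k,i})$ is at most $\int_{Q^c}K(b,\nabla\mu)$. By (\ref{base}) this equals $-|Q|K(b_0,p)+o(|Q|)$. Now apply (ii) to $\mu_{k,i}$.

\emph{The second inequality.} For measurable $V\subset Q^c$ and $\delta>0$, submodularity gives
\[
\delta\int_Vb_k\le E(\mu_k+\delta1_V)-E(\mu_k)\le E(\mu+\delta1_V)-E(\mu)=\delta\int_Vb+o(\delta).
\]
So $b_k\le b$ outside $Q$. Together with weak convergence, this gives $b_k\to b$ in $L^1(Q^c)$.

Take $\mu_k'\prec\mu_k$ from (iii). Along a subsequence, $\mu_k'$ converges uniformly to some $\mu'\prec\mu$. All Lipschitz constants are bounded independently of $k$ and $Q$. Convexity in $p$, then (ii) and (\ref{prec}), give
\[
\liminf_k\int_{Q^c}K(b_k,\nabla\mu_k')\ge\int_{Q^c}K(b,\nabla\mu')\ge-\int_QK(b,\nabla\mu')=-|Q|K(b_0,p)+o(|Q|).
\]
Hence $\limsup_k\int_QK(b_k,\nabla\mu'_k)\le|Q|K(b_0,p)+o(|Q|)$.

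It remains to replace $\mu_k'$ by $\mu_k$. Put $v_k=\mu_k-\mu_k'$. Where $v_k>0$ we have $b_k=1$. There, with $j_+$ a subgradient of $K(1,\cdot)$ at $p$,
\[
K(1,\nabla\mu_k')\ge K(1,\nabla\mu_k)-2C_0|\nabla\mu_k-p|-j_+\cdot\nabla v_k^+ .
\]
Now $\int_Q\nabla v_k^+\to\int_Q\nabla(\mu-\mu')^+$, which is $o(|Q|)$ by (\ref{prec}). The set $v_k<0$ is treated in the same way. Therefore
\[
\limsup_k\Bigl[\int_QK(b_k,\nabla\mu_k)-2C_0|q|\,\bigl|Q\cap\{|b_k|=1\}\bigr|\Bigr]\le|Q|K(b_0,p)+o(|Q|).
\]
By concavity, passing from $b_k$ to $b_{k,i}$ cannot increase the integral in the limit $i\to\infty$. Also $b_{k,i}\to b_k$ in measure on $\{|b_k|=1\}$, so this set contributes its full mass to $\{-1,1\}$. This proves (\ref{mean}).
\end{proof}

\section{Approaching the Plateau}

I next show that the crack can be driven arbitrarily close to the plateau at the point $p_0$.

\begin{lemma}\label{reach}
The set $\A_{p_0}$ contains points $b<1$ arbitrarily close to $1$.
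\end{lemma}

\begin{proof}
Write $\A_\tau$ for $\A_{\tau n_0}$. Suppose, on the contrary, that $g_0=\max(\A_{p_0}\setminus\{1\})<1$. Choose $\Lambda>1$ with $R(\pm\Lambda n_0)>2s_c$. By (\ref{inf}), $\Psi(\cdot,\tau)$ is not affine on any interval ending at $1$. By compactness there is then an interval $J=[c_1,c_2]\subset(g_0,1)$ with
\[
\gamma=\min_{|\tau|\le\Lambda}\Bigl[2\Psi\bigl(\tfrac{c_1+c_2}2,\tau\bigr)-\Psi(c_1,\tau)-\Psi(c_2,\tau)\Bigr]>0 .
\]

\emph{Step 1: the gap $(g_0,1)$ persists for all $|\tau|\le\Lambda$.}
Apply Lemma~\ref{step} at $(b,\tau n_0)\in\A$ with $q=\delta n_0$, and put
\[
\Gamma_\pm=\Psi(b,\tau\pm\delta)-\int\Psi(\cdot,\tau\pm\delta)\,d\nu_\pm .
\]
These are nonnegative by concavity. The first inequality in (\ref{mean}) gives
\begin{equation}\label{deficit}
\Gamma_++\Gamma_-\le\Delta_\delta(b,\tau):=\Psi(b,\tau+\delta)+\Psi(b,\tau-\delta)-2\Psi(b,\tau)\le4C_0\delta .
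\end{equation}

Let $I$ be the component containing $1/10$ of the relatively open set $\{\tau\in[-\Lambda,\Lambda]:\A_\tau\cap J=\emptyset\}$. On $I$ put $g(\tau)=\max(\A_\tau\cap[-1,c_1])$. For $-1<b\le c_1$, a tangent at $b$ lies at least $\gamma$ above $\Psi$ on $[c_2,1]$. So $\Gamma_\pm\ge\gamma\,\nu_\pm([c_2,1])$. Taking $b=g(\tau)$, which is the mean of $\nu_\pm$, we obtain
\[
g(\tau)-g(\tau\pm\delta)\le\frac2\gamma\,\Delta_\delta(g(\tau),\tau)\qquad\text{whenever }\tau,\ \tau\pm\delta\in I .
\]
This is trivially true also when $g(\tau)=-1$. Thus $g$ is Lipschitz. Moreover, wherever $g'(\tau)\ne0$, the convex function $\Psi(g(\tau),\cdot)$ has a corner at $\tau$.

There are only countably many such corners with $|g(\tau)|<1$. To see this, recall that a finite concave-convex function on an open rectangle is locally Lipschitz, and that its directional derivative is the sum of the two partial directional derivatives \cite[Theorems 35.1, 35.6]{rock}. At an interior point $(b_1,\tau_1)$ this means that
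\[
\frac{\Psi(b_1+\epsilon\beta,\tau_1+\epsilon t)-\Psi(b_1,\tau_1)}{\epsilon}\ \longrightarrow\ \Psi_1(\beta)+\Psi_2(t)\qquad(\epsilon\downarrow0)
\]
locally uniformly, with $\Psi_2$ linear on each side of $0$. Take $b_1=g(\tau_1)$. The point $(g(\tau_1\pm\epsilon),\tau_1\pm\epsilon)$ has bounded $\beta$ and $t=\pm1$. The jump in slope there is at most twice the second difference in $t$ with step $\frac12$, which tends to zero. So the corners exceeding any given size form a discrete set.

It follows that $g'=0$ almost everywhere, and $g\equiv g_0$ on $I$. The same argument shows that $\min(\A_\tau\cap[c_2,1])\equiv1$ on $I$.

If $I\ne[-\Lambda,\Lambda]$, then $I$ has an endpoint $\tau_e$ with some $b\in\A_{\tau_e}\cap J$. Step from there into $I$ and let $\delta\to0$. By (\ref{deficit}), we obtain a measure on $[-1,g_0]\cup\{1\}$, with mean $b$, for which Jensen's inequality for $\Psi(\cdot,\tau_e)$ is an equality. Then $\Psi(\cdot,\tau_e)$ is affine on $[g_0,1]$, which is false. This completes Step 1.

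\emph{Step 2: some flux enters the gap.}
Take $\mu=\Lambda\operatorname{dist}(x_2,\Z)$. For $\eta>0$, let $\mu^\eta$ minimize $E(v)+\|v-\mu\|_2^2/2\eta$. By submodularity and uniqueness, the map $\mu\mapsto\mu^\eta$ preserves order. It also commutes with translations and with addition of constants. So $\mu^\eta$ depends only on $x_2$ and is $\Lambda$-Lipschitz. Its subgradient $b^\eta=(\mu-\mu^\eta)/\eta$ is continuous and has mean zero.

I claim that $\|b^\eta\|_\infty>c_2$ for some $\eta$. Otherwise a weak limit as $\eta\to0$ gives $b\in\partial E(\mu)$ with $|b|\le c_2<1$. Then (iii) and (\ref{prec}) give $\int H(b,\nabla\mu)=0$. But concavity gives $H(b,\pm\Lambda n_0)\ge\min_\pm R(\pm\Lambda n_0)-2s_c>0$. This proves the claim. Changing the sign of $\mu$ if necessary, $b=b^\eta$ therefore lies in $(c_2,1)$ on a set of positive measure.

Take $\mu^*\prec\mu^\eta$ from (iv). Almost everywhere on that set, $\nabla\mu^*=\tau(x)n_0$ with $|\tau(x)|\le\Lambda$. Approximate $\mu^*$ by regular functions, with differences tending to zero in $C^1$. A subsequence of their subgradients generates Young measures $\nu_x$ on $\A_{\nabla\mu^*(x)}$, with mean $\tilde b\in\partial E(\mu^*)$. By (ii),
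\[
\iint(H+F)(\cdot,\nabla\mu^*(x))\,d\nu_x\,dx\ge0 .
\]
By (iv), the integral of $(H+F)(\cdot,\nabla\mu^*)$ vanishes at both $b$ and $(b+\tilde b)/2$. So Jensen's inequality is an equality for $\frac12(\delta_{b(x)}+\nu_x)$, at almost every $x$.

Thus, for some $x$ with $b(x)\in(c_2,1)$, the function $\Psi(\cdot,\tau(x))$ is affine between $b(x)$ and a point of $\A_{\tau(x)}$. By Step 1, this interval either contains $J$ or ends at $1$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{asym}]
We continue to assume (S). By (\ref{aniso}) there is a $\theta\in(0,1)$ such that, at $(1,p_0)$,
\[
\partial_{n_1}^2F<\theta\,\partial_{n_1}^2H,\qquad\partial_{n_0}^2H<\theta\,\partial_{n_0}^2F .
\]
Put
\[
G(b,\tau)=(F-\theta H)(b,p_0+\tau n_1)-l(\tau)-C(1-b),
\]
where $l$ is the tangent line at $\tau=0$ to $(F-\theta H)(1,p_0+\tau n_1)$. For small $\delta$ we have $G(1,\tau)<0$ when $0<|\tau|\le\delta$. By continuity we can then choose $C$ so large that $G\le0$ on the whole boundary of the rectangle $[-1,1]\times[-\delta,\delta]$.

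Let $q=\delta n_1/N$. Consider the compact set of points $(b,\tau)$ in the rectangle with $\tau\in(\delta/N)\Z$ and $b\in\A_{p_0+\tau n_1}$. On this set the upper semicontinuous function
\[
G+2C_0|q|\,1_{\{|b|=1\}}+\tau^2/N
\]
attains its maximum. At an interior point of the rectangle, apply Lemma~\ref{step}, using the first inequality for $F$ and the second for $H$. The average of this function after the step is strictly larger than its value before. So the maximum lies on the boundary and is at most $O(1/N)$. Letting $N\to\infty$ gives $G(b,0)\le0$ for every $b\in\A_{p_0}$.

Write $V_K(\rho)=K(1-\rho,p_0)-K(1,p_0)$. For $1-\rho\in\A_{p_0}$ we have shown that
\[
V_F(\rho)\le\theta V_H(\rho)+C\rho .
\]
The same argument along $n_0$, with $H$ and $F$ exchanged, gives
\[
V_H(\rho)\le\theta V_F(\rho)+C'\rho .
\]
Adding the two, $(V_H+V_F)/\rho\le(C+C')/(1-\theta)$. By Lemma~\ref{reach} this holds for arbitrarily small $\rho>0$, contradicting (\ref{inf}). So (S) is false, and Theorem~\ref{main} follows.
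\end{proof}

\section{Unresolved Issues}

The proof is by contradiction and gives no value for $\varepsilon$. A useful lower bound on $s_h-s_c$ remains to be found. Nor have I shown that $I_h$ is the only stacking of greatest entropy.

The theorem concerns the degeneracy of the ice rule, and says nothing about the ordering that dipolar forces are predicted to produce at lower temperatures \cite{shastry}. The numerical estimates also put the gap far below the reach of calorimetry. The analogy between spin ice and ordinary ice is thus an excellent approximation, but the two have different residual entropies.

\end{document}
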